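\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,natbib,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Wel}{\mathsf{Wel}}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\pay}{\mathsf{pay}}
\newcommand{\sat}{\mathsf{sat}}
\newcommand{\safe}{\mathsf{safe}}
\newcommand{\eps}{\epsilon}

\title{Beating the Price of Anarchy in Autobidding:\\ $\ER$-Completeness and Tight Bounds for Learning Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

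\begin{document}
\maketitle

\begin{abstract}
We study the selection of good equilibria in second-price autobidding auctions with return-on-spend (RoS) constraints. Anagnostides, Gemp, Piliouras, and Spendlove showed that approximating the best equilibrium welfare within $2-\eps$ is $\NP$-hard. We prove that this gap problem is complete for the existential theory of the reals ($\ER$), even for exponentially small $\eps$. We also locate the threshold for every cap $M\in(1,\infty]$ on the multipliers and every accuracy $\gamma\in[0,1)$ of machine-learned reserve prices: it is the price of anarchy, $1+(1-\gamma)(M-1)/(M-\gamma)$. For revenue and finite $M$ the threshold is $\min\{M,1/\gamma\}$, which yields exponential inapproximability without the projection games conjecture. Finally, for every finite cap, we show that beating these thresholds remains $\NP$-hard for outcomes of learning dynamics, where simple bidding rules match them. The previous bounds there were $2e/(2e-1)$ for welfare and $e/(e-1)$ for revenue. Our results close the two approximation gaps left open by Anagnostides et al.
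\end{abstract}

\clearpage
\tableofcontents
\clearpage

\section{Introduction}

Many advertisers no longer bid by hand. They state a target, such as a return on spend, and an automated agent turns it into bids~\citep{survey}. The resulting market can have many equilibria of differing quality, and a platform that operates the agents might hope to steer them to a good one. In second-price auctions, no equilibrium loses more than half of the optimal welfare~\citep{ABM}. \citet{LT} showed that finding the best equilibrium is $\mathsf{APX}$-hard, and \citet{AGPS} proved $\NP$-hardness within a factor of $2-\eps$.

The factor $2$ cannot be raised, but that work leaves three matters undecided. The first is the complexity of the problem: equilibria can be irrational~\citep{FHHH}, so membership in $\NP$ is unclear. The second is the threshold in a given market. The reduction lets the cap on the multipliers grow with $1/\eps$, and under reserve prices it stops short of the price of anarchy. The third concerns agents that learn and need not converge, for which the known factor is only about $1.23$. \citet{AGPS} pose the gaps for reserve prices and for learning as open problems. We settle all three matters.

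\paragraph{Background} There are $n$ autobidders and $k$ divisible items, each sold in a second-price auction. Autobidder $i$ chooses a multiplier $m_i\in[1,M]$ and bids $m_iv_{ij}$ on item $j$, where $v_{ij}$ is its value. Its \emph{RoS constraint} says that it pays at most the total value it receives. In an \emph{autobidding equilibrium}, all these constraints hold, and they bind for all autobidders below the cap $M$. We also allow $M=\infty$. Following \citet{BDMMZ}, the auctioneer may use predictions of the values as reserve prices $r_{ij}\in[\gamma v_{ij},v_{ij}]$. Setting $\gamma=0$ and $r_{ij}=0$ gives the plain auction. We write $\OPT$ for the welfare of the best allocation.

Our results are stated in terms of
\begin{equation}\label{eq:rho}
 \rho=1+\frac{(1-\gamma)(M-1)}{M-\gamma}
 \qquad\text{and}\qquad
 \kappa=\max\Big\{\gamma,\frac1M\Big\}.
\end{equation}
Thus $\rho=2-1/M$ when $\gamma=0$, and $\rho=2-\gamma$ when $M=\infty$. The usual price of anarchy argument shows that every equilibrium has welfare at least $\OPT/\rho$ (Proposition~\ref{prop:upper}). Finite parameters are rational throughout.

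\subsection{Our results}

Our main theorem says that improving on this guarantee is as hard as solving systems of polynomial equations over the reals.

\begin{theorem}\label{thm:main}
For every $M\in(1,\infty]$, every $\gamma\in[0,1)$, and every sufficiently small $\eps>0$, it is $\ER$-complete to distinguish the following cases:
\begin{itemize}
 \item some autobidding equilibrium has welfare at least $(1-\eps)\OPT$;
 \item every autobidding equilibrium has welfare at most $(1/\rho+\eps)\OPT$.
\end{itemize}
The reduction takes time polynomial in the bit lengths of $M$, $\gamma$, and $\eps$. For finite $M$, at most two autobidders value each item.
\end{theorem}

In particular, approximating the best equilibrium welfare within $\rho-\eps$ is $\ER$-hard, while every equilibrium achieves the factor $\rho$. Taking $\gamma=0$ and $M$ large strengthens the main theorem of \citet{AGPS} from $\NP$-hardness to $\ER$-completeness. Unless $\NP=\ER$, there are no short certificates that a market has an equilibrium beating the worst-case guarantee by $\eps$, even if it has an almost fully efficient one. For $\gamma>0$, the theorem raises their factor $2/(1+\gamma)$ to $2-\gamma$, which matches the upper bound of \citet{BDMMZ}.

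We obtain the exact threshold for revenue as well.

\begin{theorem}\label{thm:intro-rev}
For every finite $M>1$, every $\gamma\in[0,1)$, and every $\eps>0$, approximating the best equilibrium revenue within $1/\kappa-\eps$ is $\ER$-hard, while every equilibrium achieves the factor $1/\kappa$. For $M=\infty$, the same holds with $2-\gamma$ in place of $1/\kappa$.
\end{theorem}

When $\gamma=0$ and $M$ is part of the input, this rules out the factor $2^{(nk)^a}$ for every constant $a$. The previous bounds were $\log^{\Omega(1)}(nk)$ and, under the projection games conjecture, $(nk)^{\Omega(1)}$.

\paragraph{Inapproximability for learning dynamics} \citet{AGPS} consider two relaxations that are met by simple learning rules. The first asks only that the RoS constraints hold on average over time. The second, a \emph{responsive learning sequence}, also asks that autobidders with a lasting surplus raise their multipliers. We show that neither relaxation moves the threshold.

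\begin{theorem}\label{thm:intro-learn}
Fix a finite $M>1$, $\gamma\in[0,1)$, and $\eps>0$. It is $\NP$-hard to approximate
\begin{itemize}
 \item the best revenue under time-average RoS constraints within $1/\kappa-\eps$;
 \item the best welfare of a sufficiently long responsive learning sequence within $\rho-\eps$.
\end{itemize}
Both statements tolerate a small constant relative violation of the constraints.
\end{theorem}

Here the matching upper bounds are polynomial-time algorithms (Proposition~\ref{prop:alg}). The same reductions apply to approximate equilibria with a small constant error. Table~\ref{tab:summary} compares the bounds.

\begin{table}[t]
\centering\small
\caption{Hardness factors, up to $\eps$. The earlier results are for $\NP$-hardness, with the cap chosen by the reduction.}
\label{tab:summary}
\begin{tabular}{lll}
\toprule
Problem & \citet{AGPS} & This paper\\
\midrule
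Equilibrium welfare, $\gamma=0$ & $2$ & $2-1/M$, \ $\ER$\\
Equilibrium welfare, $\gamma>0$ & $2/(1+\gamma)$ & $\rho$ (tending to $2-\gamma$), \ $\ER$\\
Equilibrium revenue, $\gamma=0$ & $\log^{\Omega(1)}(nk)$ & $M$, \ $\ER$\\
Equilibrium revenue, $\gamma>0$ & $1/\gamma$ & $\min\{M,1/\gamma\}$, \ $\ER$\\
Learning welfare, $\gamma=0$ & $2e/(2e-1)$ & $2-1/M$, \ $\NP$\\
Learning revenue, $\gamma=0$ & $e/(e-1)$ & $M$, \ $\NP$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Technical approach}

Each reduction has two parts. A \emph{switch} is a market in which a designated autobidder can bid high only if the input is satisfiable. An \emph{amplifier} converts that one bit into a large change in welfare or revenue. As in \citet{AGPS}, we scale the switch down until its own welfare is negligible. Because a single bit suffices, the input problem does not need a gap. This is what allows us to start from an exact algebraic problem instead of label cover.

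The switch for equilibria lets some multipliers range freely and then verifies them. Comparators check linear inequalities exactly, and a tie between two autobidders with different values checks an equation $XY=1$. The outcomes of all checks are then collected in one multiplier.

The welfare amplifier is built on the standard bad example, in which a usurper spends its surplus on an item that an incumbent values more. \citet{AGPS} make this instance efficient by draining the usurper's surplus. For a fixed cap, that loses part of the gap, because a price can move by at most a factor of $M$. We leave the usurper alone and place the incumbent just short of being able to keep its item. A tiny subsidy, controlled by the switch, then decides who wins.

\paragraph{Learning dynamics} The obstacle identified by \citet{AGPS} is to implement conjunction under weak behavioral assumptions. We implement it with RoS constraints alone. A \emph{checker} bids on one item per clause and loses money on each item it wins. It can therefore bid high only if, in \emph{every} clause, some literal outbids it. The literals receive a subsidy to cover the cost, and this subsidy is too small to let a variable and its negation both bid high in more than a few rounds.

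\subsection{Further related work}

\paragraph{Equilibria in autobidding systems} The equilibrium notion is due to \citet{LT}, who proved existence and $\mathsf{PPAD}$-hardness of approximate equilibria. It adapts the pacing equilibria of \citet{CKSS}, which concern budgets. \citet{FHHH} placed exact equilibria in $\mathsf{FIXP}$, and \citet{HLY} and \citet{Shimizu} recently proved $\mathsf{FIXP}$-completeness. Those theorems concern finding an arbitrary equilibrium, which is easy in our instances. Their exact arithmetic gadgets are nevertheless the closest precedent for ours. In particular, \citet{HLY} transmit multipliers through prices, and obtain nonlinearity from a tied item with unequal values. Our versions only have to verify a solution, and they work under reserve prices.

\paragraph{Efficiency of learning dynamics} Certain pacing algorithms obtain half of the optimal liquid welfare without converging~\citep{GLLLS,LPSZ}. \citet{YKK} show that attaining low regret for all autobidders simultaneously is $\mathsf{PPAD}$-hard. Our lower bounds concern aggregate objectives and make no assumption on regret.

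\paragraph{Computing non-trivial equilibria} \citet{BL} showed that beating the worst coarse correlated equilibrium of a succinct game is $\NP$-hard. Many decision problems about exact Nash equilibria of multi-player games are $\ER$-complete; see the compendium of \citet{SCM}.

\section{Preliminaries}\label{sec:prels}

\paragraph{Outcomes, welfare, and revenue} An instance consists of rational values $v_{ij}\ge0$, with at least one positive value per item, reserve prices $r_{ij}\in[\gamma v_{ij},v_{ij}]$, and the cap $M$. All our constructions use $r_{ij}=\gamma v_{ij}$, and all unmentioned values are zero. Given multipliers $m\in[1,M]^n$, autobidder $i$ faces the price
\[
 p_{ij}=\max\Big\{r_{ij},\ \max_{i'\ne i}m_{i'}v_{i'j}\Big\}
\]
for item $j$. Every bid clears its own reserve price.

For $\beta\in[0,1)$, a \emph{$\beta$-outcome} is a pair $(m,x)$ with $x\ge0$ and $\sum_ix_{ij}=1$ for all $j$, in which $x_{ij}>0$ implies $m_iv_{ij}\ge(1-\beta)\max_{i'}m_{i'}v_{i'j}$. An \emph{outcome} is a $0$-outcome. Let $\val_i=\sum_jx_{ij}v_{ij}$ and $\pay_i=\sum_jx_{ij}p_{ij}$. The \emph{surplus} of $i$ is $\val_i-\pay_i$. We set
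\[
 \Wel=\sum_i\val_i,\qquad \Rev=\sum_i\pay_i,\qquad \OPT=\sum_j\max_iv_{ij},\qquad V_i=\sum_jv_{ij}.
\]
Note that $\Rev\le M\cdot\OPT$ in every $\beta$-outcome.

\begin{definition}[Autobidding equilibrium; \citealp{LT}]\label{def:eq}
An outcome is an \emph{autobidding equilibrium} if every autobidder $i$ has nonnegative surplus, and has zero surplus unless $m_i=M$. For $M=\infty$, the multipliers lie in $[1,\infty)$ and all surpluses must vanish.

A $\beta$-outcome is a \emph{$\beta$-approximate equilibrium} if every $i$ satisfies $\val_i\ge(1-\beta)\pay_i$, and satisfies $\val_i\le(1+\beta)\pay_i$ unless $m_i=M$.
\end{definition}

Scaling all values and reserve prices by a common positive factor does not affect these conditions.

\paragraph{Price of anarchy} The following bounds come from the arguments of \citet{ABM} and \citet{BDMMZ}, with the cap taken into account. All omitted proofs are in Appendix~\ref{app:proofs}.

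\begin{proposition}\label{prop:upper}
Let $\lambda=(M-1)/(M-\gamma)$, with $\lambda=1$ for $M=\infty$.
\begin{enumerate}
 \item Every outcome satisfies $\OPT\le\lambda\Rev+(\rho-\lambda)\Wel$. Hence every equilibrium has $\Wel\ge\OPT/\rho$.
 \item If $M$ is finite, every outcome has revenue at least $\gamma\OPT$, and at least $1/M$ times the revenue of any other outcome. Hence every equilibrium earns at least $\kappa$ times the revenue of any other equilibrium.
 \item If $M$ is finite and an equilibrium exists, then some equilibrium has $\Wel>\OPT/\rho$.
\end{enumerate}
\end{proposition}

The last item shows that the margin $\eps$ in Theorem~\ref{thm:main} cannot be removed, even if one asks for a strict improvement over $\OPT/\rho$.

\paragraph{The existential theory of the reals} The class $\ER$ consists of the problems that reduce in polynomial time to deciding whether a system of polynomial equations and inequalities with integer coefficients has a real solution. It satisfies $\NP\subseteq\ER\subseteq\mathsf{PSPACE}$. Definition~\ref{def:eq} is a Boolean combination of polynomial inequalities, once each maximum is expanded by a disjunction. So deciding whether some equilibrium reaches a given welfare or revenue is in $\ER$. Our hardness results concern these optimal values, and therefore do not depend on how an algorithm represents an irrational equilibrium.

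\section{Inapproximability of high-quality equilibria}\label{sec:eq}

We reduce from the following problem, known as ETR-INV.

\begin{theorem}[\citealp{AAM}]\label{thm:etr}
Given a system of equations of the forms $X=1$, $X+Y=Z$, and $XY=1$, it is $\ER$-complete to decide whether it has a solution with all variables in $[1/2,2]$.
\end{theorem}

\paragraph{Parameters} Except in Section~\ref{sec:nocap}, the cap $M$ is finite. We fix rationals $0<\delta\le\eps\le(1-\kappa)/10$ and put
\begin{equation}\label{eq:params}
 d=\eps\delta,\qquad \theta=1-d,\qquad \tau=1+\eps/4,\qquad \pi(m)=\max\{\gamma,\theta m/M\}.
\end{equation}
Since $\kappa\le1-10\eps$, we have $\gamma<1-\delta<\theta$ and $1+d<\tau<(1-\delta)M$. In this section $\delta=\eps$. Our estimates have errors of order $\eps/(1-\gamma)$. To obtain the theorems as stated, one runs the construction with a smaller $\eps$, whose bit length is still polynomial.

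\paragraph{Private items and reading} A \emph{private item with surplus $P$} is worth $P/(1-\gamma)$ to one autobidder and nothing to the others. It contributes exactly $P$ to that autobidder's surplus.

We say that $c$ \emph{reads} $i$ with weight $w>0$ if there is an item worth $w$ to $c$ and $\theta w/M$ to $i$. The bid of $c$ is at least $w$, and that of $i$ is at most $\theta w$. In every $\beta$-outcome with $\beta<d$, therefore, $c$ wins the whole item and pays $w\pi(m_i)$, while the value and payment of $i$ are unaffected. Consequently, if new autobidders interact with an instance only by reading, the equilibrium conditions of the old autobidders do not change. This is the conservative extension principle of \citet{AGPS}.

Let $\pi_0=\pi(\tau)<\theta$. The \emph{signal} of autobidder $i$ is
\[
 z_i=\frac{\pi(m_i)-\pi_0}{\theta-\pi_0}.
\]
As $m_i$ increases from $\tau$ to $M$, the signal increases weakly and continuously from $0$ to $1$. It equals $1$ only at $M$. Moreover,
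\begin{equation}\label{eq:signal}
 z_i>0\quad\Longrightarrow\quad m_i>\tau\ \text{ and }\ \theta m_i/M=\pi_0+(\theta-\pi_0)z_i .
\end{equation}

The switch contains one \emph{anchor}. This autobidder has a private item whose surplus exceeds $M$ times its total value for all other items. A winner never pays more than its bid, so the anchor has positive surplus in every outcome. Its equilibrium conditions thus hold exactly when its multiplier is $M$, and we assume from now on that it is.

\subsection{Comparison gadget}

Let $f=b-\sum_sw_sz_{i_s}$ be an affine function of some signals, with rational $b$ and rational weights $w_s>0$. The sum may be empty. Choose rationals $P,L>0$ with
\[
 P-L=b-\frac{1-\pi_0}{\theta-\pi_0}\sum_sw_s .
\]
A \emph{comparator for $f$} is a new autobidder $c$ that reads each $i_s$ with weight $w_s/(\theta-\pi_0)$, has a private item with surplus $P$, and competes with the anchor for a \emph{trap item} (Table~\ref{tab:comp}). It is an exact, weighted version of the \textsf{NOT} gadget of \citet{AGPS}.

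\begin{table}[ht]
\centering
\caption{The values in a comparator.}
\label{tab:comp}
\begin{tabular}{lccc}
\toprule
 & Item reading $i_s$ & Private item & Trap item\\
\midrule
Comparator $c$ & $w_s/(\theta-\pi_0)$ & $P/(1-\gamma)$ & $L/(\tau-1)$\\
Input $i_s$ & $\theta w_s/(M(\theta-\pi_0))$ & $0$ & $0$\\
Anchor & $0$ & $0$ & $\tau L/(M(\tau-1))$\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}[Comparison]\label{lem:comp}
If $c$ receives a share $y$ of its trap item, its surplus is $f+L(1-y)$. Given the multipliers, the trap item can be allocated so that $c$ meets its equilibrium conditions if and only if
\[
 m_c\in\begin{cases}\{\tau\}&\text{if }f<0,\\ [\tau,M]&\text{if }f=0,\\ \{M\}&\text{if }f>0.\end{cases}
\]
\end{lemma}

In particular, a comparator for $f\equiv0$ is a \emph{free variable}: its signal can be any number in $[0,1]$.

\subsection{Inversion gadget}

Set $g=(\theta-\pi_0)/\pi_0$ and $\nu=\theta/(M\pi_0)$. Since $\pi_0\ge\theta\tau/M$, we have $\nu\le1/\tau<1$. The gadget takes two input signals $\bar u$ and $u'$ and adds two autobidders. The \emph{tester} $a$ has all the items of a comparator for
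\[
 f_a=(1-\nu)(1-u')+g\big(\tfrac89-\bar u\big).
\]
The \emph{follower} $a'$ has a private item with surplus $g/9$. One further \emph{shared item} is worth $\nu$ to $a$ and $1$ to $a'$.

\begin{lemma}[Inversion]\label{lem:inv}
Suppose that $z_a=1-\bar u=u\in[1/6,2/3]$. The follower's multiplier and the allocation of the gadget's items can be chosen so that $a$ and $a'$ meet their equilibrium conditions if and only if $uu'=1/9$.
\end{lemma}

The reason is that the follower must tie with the tester and take a share $1/(9u)$ of the shared item. The tester then breaks even exactly when this share equals $u'$.

\subsection{Putting everything together: encoding ETR-INV}

Let $\Phi$ be an ETR-INV system. For each variable $X$, create two free variables with signals $z_X$ and $\bar z_X$. The intention is that $z_X=X/3$. For each equation $XY=1$, create an inversion gadget with inputs $\bar u=\bar z_X$ and $u'=z_Y$. It remains to check the linear conditions
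\begin{equation}\label{eq:linear}
\begin{aligned}
 &z_X+\bar z_X=1,\quad \tfrac16\le z_X\le\tfrac23 &&\text{for each variable }X,\\
 &z_X=\tfrac13 &&\text{for each equation }X=1,\\
 &z_X+z_Y+\bar z_Z=1 &&\text{for each equation }X+Y=Z,\\
 &z_a+\bar z_X=1 &&\text{for each equation }XY=1\text{, with tester }a.
\end{aligned}
\end{equation}
Split each equality into two inequalities. Every condition now reads $\sum w_sz_{i_s}\le b$ or $\sum w_sz_{i_s}\ge b$, with positive weights. For each condition, create a comparator for $b-\sum w_sz_{i_s}$. Let $\mathcal L$ and $\mathcal G$ be the sets of comparators for conditions of the first and second form. Finally, add three comparators: the \emph{collector} $c^*$, the \emph{output} $o$, and the \emph{relay} $R$, for the functions
\[
 f_{c^*}=|\mathcal L|-\sum_{c\in\mathcal L}z_c,\qquad
 f_o=-z_{c^*}-\sum_{c\in\mathcal G}z_c,\qquad
 f_R=1-z_o .
\]
Call the resulting instance $J$. It has $O(|\Phi|)$ autobidders and items, regardless of $M$, $\gamma$, and $\eps$. Its values have polynomial bit length, and at most two autobidders value each item.

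\begin{proposition}[Algebraic switch]\label{prop:switch}
The instance $J$ has an equilibrium. If $\Phi$ is solvable, some equilibrium has $(m_o,m_R)=(M,\tau)$. Otherwise, every equilibrium has $(m_o,m_R)=(\tau,M)$.
\end{proposition}

\paragraph{Revenue} To amplify the switch into a revenue gap, it suffices to let $o$ set the price of one valuable item.

\begin{theorem}\label{thm:rev}
For finite $M>1$, $\gamma\in[0,1)$, and sufficiently small $\eps>0$, it is $\ER$-hard to distinguish instances with an equilibrium of revenue at least $1-\eps$ from instances in which every equilibrium has revenue at most $\kappa+\eps$.
\end{theorem}

The reduction is polynomial in the bit lengths of $M$ and $\eps$, and its numbers $n$ and $k$ do not depend on them. Choosing $M=2^{(nk)^a+1}$ gives the following.

\begin{corollary}
For $\gamma=0$ and $M$ given in binary, approximating the best equilibrium revenue within $2^{(nk)^a}$ is $\ER$-hard for every constant $a\in\mathbb N$.
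\end{corollary}

\paragraph{Welfare} We describe the welfare amplifier for an arbitrary instance $J_0$ with a designated autobidder $R$, because we will use it again in Section~\ref{sec:learn}. Scale $J_0$ so that its optimal welfare is at most $\eps$. Add a \emph{usurper} $U$, an \emph{incumbent} $I$, and the three items of Table~\ref{tab:amp}, where
\[
 A=\frac{1-1/M+\eps}{1-\gamma}.
\]
The third item means that $I$ reads $R$ with weight $\eps$. The surplus from this item is the incumbent's subsidy.

\begin{table}[ht]
\centering
\caption{The welfare amplifier.}
\label{tab:amp}
\begin{tabular}{lccc}
\toprule
 & Private item & Contested item & Item reading $R$\\
\midrule
Usurper $U$ & $A$ & $(1+d)/M$ & $0$\\
Incumbent $I$ & $0$ & $1$ & $\eps$\\
Relay $R$ & $0$ & $0$ & $\theta\eps/M$\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}[Welfare amplifier]\label{lem:amp}
Every equilibrium of $J_0$ with $m_R\le(1-\delta)M$ extends to an equilibrium with $m_U=m_I=M$ and $\Wel\ge(1-2\eps)\OPT$. Moreover, consider any $\beta$-outcome with $\beta<d$, and let $y$ be the incumbent's share of the contested item. Then, with $s_0=\eps(1-\gamma)/8$,
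\begin{align}
 &\val_U\ge(1+s_0)\pay_U\quad\text{and}\quad\val_U>0,\label{eq:U}\\
 &\val_I-\pay_I\le d(\eps-y)+2(1-m_U/M)+(1-m_R/M),\label{eq:I}\\
 &\Wel\le\Big(\frac1\rho+y+\frac{4\eps}{1-\gamma}\Big)\OPT.\label{eq:W}
\end{align}
\end{lemma}

In equilibrium, \eqref{eq:U} forces $m_U=M$. If the switch also forces $m_R=M$, then \eqref{eq:I} gives $y\le\eps$, and \eqref{eq:W} bounds the welfare. We arrive at the following.

\begin{theorem}\label{thm:wel}
Theorem~\ref{thm:main} holds for every finite $M>1$.
\end{theorem}

\subsection{Removing the cap}\label{sec:nocap}

The constructions above rely on autobidders that sit at the cap with a positive surplus. Without a cap, we simulate one by giving each autobidder an expensive item that absorbs its surplus. The prices of these items are fixed by a variant of the reserve price gadget of \citet{LT}. Applied to the instance of Theorem~\ref{thm:rev}, this gives the remaining case of our main theorem.

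\begin{theorem}\label{thm:nocap}
Theorem~\ref{thm:main} holds for $M=\infty$, where $\rho=2-\gamma$.
\end{theorem}

When $M=\infty$, revenue equals welfare in every equilibrium. Theorems~\ref{thm:rev} and~\ref{thm:nocap} and Proposition~\ref{prop:upper} therefore imply Theorem~\ref{thm:intro-rev}.

\section{Inapproximability for learning dynamics}\label{sec:learn}

We now allow the multipliers to change over time. The cap is finite throughout this section.

\subsection{Revenue under time-average RoS constraints}

\begin{definition}\label{def:seq}
A \emph{$\beta$-sequence} is a list of $\beta$-outcomes $(m^{(t)},x^{(t)})$, $t\in[T]$, in which the average surplus of every autobidder $i$ is at least $-\beta V_i$. Its welfare and revenue are the averages over the $T$ rounds.
\end{definition}

\citet{AGPS} require exact highest bids and allow an additive violation $\beta$. Once an instance is scaled so that all $V_i\ge1$, their sequences are $\beta$-sequences in our sense, so our lower bounds apply to them. Also, a $\beta/2$-approximate equilibrium is a $\beta$-sequence of length one.

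\paragraph{Lists of formulas} Let $\Phi=(\varphi_1,\dots,\varphi_N)$ be a list of 3-CNF formulas over common variables, each with $q$ clauses. We assume that no clause contains a variable together with its negation. Let $\sat(\Phi)$ be the largest fraction of the formulas that one assignment satisfies.

For $N=1$, distinguishing $\sat(\Phi)=1$ from $\sat(\Phi)=0$ is 3-SAT. The PCP theorem~\citep{ALMSS} gives a constant $\sigma<1$ such that it is $\NP$-hard to distinguish satisfiable 3-CNF formulas from those in which at most a $\sigma$ fraction of the clauses can be satisfied. Listing all $q$-tuples of clauses shows that, for each constant $q$, it is $\NP$-hard to distinguish $\sat(\Phi)=1$ from $\sat(\Phi)\le\sigma^q$. We need the PCP theorem only to make $\beta$ a constant.

\paragraph{The Boolean switch} We keep the parameters~\eqref{eq:params} and add a parameter $K\ge1$. The instance $J_\Phi$ has one autobidder for each literal and a \emph{checker} $o_h$ for each formula $\varphi_h$. Let $\deg(X)\ge1$ count the clauses, over the whole list, that contain $X$ or $\neg X$. Put $e_X=2M\deg(X)/(1-\kappa)$. The items are as follows.
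\begin{itemize}
 \item Each clause of $\varphi_h$ has a \emph{clause item}, worth $1$ to $o_h$ and $\tau$ to each literal of the clause.
 \item Each literal $\ell\in\{X,\neg X\}$ has a \emph{subsidy item}, worth $e_X$ to $\ell$ and $e_X/M$ to the opposite literal.
 \item Each variable $X$ has a \emph{conflict item}, worth $Ke_X$ to both of its literals.
\end{itemize}
The last two kinds of items form the label assignment gadget of \citet{AGPS} with two labels. Since $\sum_X\deg(X)\le3qN$, the optimal welfare of $J_\Phi$ is at most $N\Gamma$, where $\Gamma=20KMq/(1-\kappa)$.

\begin{lemma}[Boolean switch]\label{lem:sat}
If $\sat(\Phi)=1$, then $J_\Phi$ has an equilibrium in which all checkers and true literals have multiplier $M$, and all false literals have multiplier $1$, zero surplus, and a positive payment.

Conversely, let $J_\Phi$ be part of an instance whose other autobidders interact with it only by reading checkers, and suppose that $V_{o_h}\le\Lambda$ for all $h$. Take a $\beta$-sequence with $\beta\le\min\{1/K,\eps/8\}$ and $\beta<d$. If $F^{(t)}$ is the fraction of checkers whose multiplier exceeds $1+\eps$ in round $t$, then
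\[
 \frac1T\sum_{t=1}^TF^{(t)}\le\sat(\Phi)+\frac{4\beta\Lambda}{\eps}+\frac{120q}{K\eps}.
\]
\end{lemma}

Letting the checkers set the prices of valuable items gives the revenue bound.

\begin{theorem}\label{thm:learn-rev}
Fix $M>1$, $\gamma\in[0,1)$, and a sufficiently small $\eps>0$. There is a constant $\beta>0$ such that it is $\NP$-hard to distinguish instances with an exact equilibrium of revenue at least $1-\eps$ from instances in which every $\beta$-sequence has revenue at most $\kappa+\eps$.
\end{theorem}

\subsection{Welfare for responsive learning sequences}

We recall the behavioral assumptions of \citet{AGPS}. An interval $[1,w]$ is \emph{pacing dominated} for $i$ if there is a multiplier $w'\in(w,M]$ with the following property: whatever the other multipliers and the tie-breaking, each item that $i$ obtains with $w'$ it would also obtain with $1$. Let $w_i$ be the supremum of such $w$, with $w_i=1$ if there is none. For a parameter $\mu\in[0,1)$, the \emph{safe multiplier} of $i$ is $\safe_i=(1-\mu)w_i$.

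\begin{definition}[Responsive learning sequence; \citealp{AGPS}]\label{def:resp}
For $\alpha\ge0$ and $c>0$, a $\beta$-sequence is \emph{$(\alpha,\mu,c)$-responsive} if every autobidder $i$ satisfies the following.
\begin{enumerate}
 \item[(a)] $m_i^{(t)}\ge\safe_i$ in every round.
 \item[(b)] Let $s>0$, and let $t_1,t_2\in[T]$ satisfy $t_2-t_1>\alpha T$. Suppose that, at the end of each round $t\in[t_1,t_2-1]$, the cumulative value of $i$ is at least $1+s$ times its cumulative payment. Then the average of $m_i^{(t)}$ over $t_1<t\le t_2$ is at least $\min\{M,(1+cs)\safe_i\}$.
\end{enumerate}
\end{definition}

A lower bound on $T$ is unavoidable in any hardness result for this notion. For $T=1$, condition (b) is vacuous, and for $\mu>0$ the multipliers $\max\{1,\safe_i\}$ then give an efficient outcome.

Condition (b) only raises a multiplier slightly above its safe level. We therefore need a relay whose safe level is already near the cap. Add to $J_\Phi$ an autobidder $R$ that reads every checker with weight $1/N$. Add also a \emph{rival} $D$, and a trap item worth $\eps$ to $D$ and $\eps/((1-\delta)M)$ to $R$. If the checkers bid high, $R$ can spend its small surplus at the multiplier $(1-\delta)M$. If they mostly bid low, $R$ keeps a large surplus and is driven to $M$. Attaching the welfare amplifier to $R$ yields the following.

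\begin{theorem}\label{thm:learn-wel}
Fix $M>1$, $\gamma\in[0,1)$, $c>0$, and a sufficiently small $\eps>0$. There are constants $\beta,\mu_0,T_0>0$ such that, for all $\alpha\le1/2$ and $\mu\le\mu_0$, it is $\NP$-hard to distinguish the following cases:
\begin{itemize}
 \item some exact equilibrium has welfare at least $(1-\eps)\OPT$, and repeating it any number of times gives an $(\alpha,\mu,c)$-responsive sequence;
 \item every $(\alpha,\mu,c)$-responsive $\beta$-sequence of length at least $T_0$, and every $\beta/2$-approximate equilibrium, has welfare at most $(1/\rho+\eps)\OPT$.
\end{itemize}
\end{theorem}

Theorems~\ref{thm:learn-rev} and~\ref{thm:learn-wel} together give Theorem~\ref{thm:intro-learn}. They also hold when $M$, $\gamma$, and $\eps$ are given in binary, in which case $\beta$, $\mu_0$, and $T_0$ are numbers of polynomial bit length. Both are tight. The second algorithm below is the step rule of \citet{AGPS}.

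\begin{proposition}\label{prop:alg}
Truthful bidding satisfies the RoS constraints and earns at least $\kappa$ times the revenue of any $0$-sequence. For all $\beta,\mu,\eps\in(0,1)$ and $T\ge\max\{M/\beta,nM/\eps\}$, one can compute a $\beta$-sequence of length $T$ that is $(0,\mu,c)$-responsive for all $c>0$ and has welfare at least $(1-\eps)\OPT/\rho$. The running time is polynomial in $T$ and the input size.
\end{proposition}

\section{Conclusions and future research}

For every cap and every accuracy of the reserve prices, the price of anarchy is the exact threshold for approximating the best equilibrium welfare. Crossing it is $\ER$-complete for exact equilibria. For every finite cap, crossing it is also $\NP$-hard for approximate equilibria and for responsive learning sequences.

Two questions remain. Our tolerance $\beta$ depends on $\eps$, and we do not know the threshold as a function of a fixed, large $\beta$. We have also not treated hybrids of first- and second-price auctions, which \citet{AGPS} propose as a further direction. There, an autobidder's payment depends directly on its own multiplier, so our comparators no longer apply.

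\appendix

\section{Omitted proofs}\label{app:proofs}

\subsection{Proofs from Section~\ref{sec:prels}}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix an item $j$. Let $i^*$ be an autobidder with the highest value $v^*$ for it, and let $v'$ be the highest value among the others.

(1) Put $\lambda'=\rho-\lambda=(1-\gamma)/(1-\gamma/M)$, with $1/M=0$ for $M=\infty$. Then $\lambda\gamma+\lambda'=1$ and $\lambda+\lambda'/M=1$. We claim that
\begin{equation}\label{eq:item}
 x_{ij}>0\quad\Longrightarrow\quad\lambda p_{ij}+\lambda'v_{ij}\ge v^* .
\end{equation}
If $i=i^*$, this follows from $p_{ij}\ge\gamma v^*$. Otherwise, $i$ bids at least as much as $i^*$, so $p_{ij}\ge v^*$ and $v_{ij}\ge v^*/M$. Multiplying~\eqref{eq:item} by $x_{ij}$ and summing proves the inequality. In equilibrium, $\Rev\le\Wel$.

(2) Let $p^\circ=\max\{r_{i^*j},v'\}$, so that $\gamma v^*\le p^\circ\le v^*$. If $i^*$ wins a share, its price lies in $[p^\circ,Mp^\circ]$. Any other winner pays at least $v^*\ge p^\circ$ and at most its own bid, which is at most $Mv'\le Mp^\circ$. Summing over the items gives both bounds. For the last claim, note that every equilibrium has $\Rev\le\Wel\le\OPT$.

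(3) Suppose that an equilibrium has $\Wel=\OPT/\rho<\OPT$. Then \eqref{eq:item} is always tight, and a share of some item $j$ goes to an autobidder $i\ne i^*$. Tightness gives $v_{ij}=v^*/M$, so $m_i=M$, $m_{i^*}=1$, and both bid $v^*$. Move this share to $i^*$. The surplus of $i^*$ is unchanged. That of $i$ increases, which is allowed because $m_i=M$. The result is an equilibrium with higher welfare.
\end{proof}

\subsection{Proofs from Section~\ref{sec:eq}}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
The private item and the reading items give $c$ the surplus
\[
 P+\sum_s\frac{w_s(1-\pi(m_{i_s}))}{\theta-\pi_0}
 =P+\frac{1-\pi_0}{\theta-\pi_0}\sum_sw_s-\sum_sw_sz_{i_s}=f+L .
\]
The first expression shows that $f+L>0$. On the trap item, the anchor bids $\tau$ times the value of $c$. A share $y$ thus reduces the surplus of $c$ by $yL$. The auction rule gives $y=0$ if $m_c<\tau$ and $y=1$ if $m_c>\tau$, and it allows any $y\in[0,1]$ if $m_c=\tau$.

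If $m_c<\tau$, the surplus is $f+L>0$, which violates the equilibrium conditions. If $m_c=\tau$, the conditions require $y=1+f/L$, which lies in $[0,1]$ exactly when $f\le0$. If $\tau<m_c<M$, they require $f=0$. If $m_c=M$, they require $f\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inv}]
Since $0<z_a<1$, we have $\tau<m_a<M$. By~\eqref{eq:signal}, the tester's bid on the shared item is
\[
 p:=\nu m_a=\frac{\pi_0+(\theta-\pi_0)u}{\pi_0}=1+gu,
\]
and $1<p<M$. If $m_{a'}<p$, the follower is below the cap with surplus $g/9>0$. If $m_{a'}>p$, it wins the whole shared item and loses $gu\ge g/6$ on it, so its surplus is negative. Its equilibrium conditions therefore hold exactly when $m_{a'}=p$ and its share $y$ satisfies $ygu=g/9$. This means $y=1/(9u)$, which lies in $[1/6,2/3]$.

The tester wins its whole trap item and a share $1-y$ of the shared item. By the surplus formula of Lemma~\ref{lem:comp} and $\bar u=1-u$, its surplus is
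\begin{align*}
 f_a-(1-y)(p-\nu)
 &=(1-\nu)(1-u')+g\big(u-\tfrac19\big)-(1-y)(1-\nu+gu)\\
 &=(1-\nu)(y-u').
\end{align*}
As $m_a<M$, its conditions hold exactly when this vanishes. Since $\nu<1$, that happens exactly when $u'=1/(9u)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:switch}]
Suppose that $\Phi$ has a solution. Choose multipliers in $[\tau,M]$ with $z_X=X/3$, $\bar z_X=1-X/3$, and $z_a=X/3$ for the tester of each equation $XY=1$. By Lemmas~\ref{lem:comp} and~\ref{lem:inv}, the free variables and inversion gadgets can meet their equilibrium conditions. All of~\eqref{eq:linear} holds, so $f_c\ge0$ for $c\in\mathcal L$ and $f_c\le0$ for $c\in\mathcal G$. We may thus set $m_c=M$ on $\mathcal L$ and $m_c=\tau$ on $\mathcal G$. Then $f_{c^*}=0$, and we set $m_{c^*}=\tau$. Then $f_o=0$, and we set $m_o=M$. Finally $f_R=0$, and we set $m_R=\tau$. This is an equilibrium.

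For an arbitrary $\Phi$, start instead by setting all variables to $1$, which satisfies all equations $XY=1$. Each remaining comparator reads only autobidders created before it. Lemma~\ref{lem:comp} lets us choose their multipliers in turn, so an equilibrium exists.

Now take any equilibrium. By Lemma~\ref{lem:comp}, the autobidders in $\mathcal L\cup\mathcal G\cup\{c^*,o,R\}$ have multipliers in $[\tau,M]$ and signals in $[0,1]$. Suppose that $m_o>\tau$. Then $f_o\ge0$, so $z_{c^*}=0$ and $z_c=0$ for all $c\in\mathcal G$. These autobidders are below the cap, so $f_{c^*}\le0$ and $f_c\le0$ on $\mathcal G$. The inequality $f_{c^*}\le0$ forces $z_c=1$ on $\mathcal L$, and hence $f_c\ge0$ on $\mathcal L$. Thus all of~\eqref{eq:linear} holds. Lemma~\ref{lem:inv} now gives $z_Xz_Y=1/9$ for every equation $XY=1$, so the numbers $3z_X\in[1/2,2]$ solve $\Phi$.

Consequently, if $\Phi$ is unsolvable, then $m_o=\tau$. In that case $f_R=1$, and so $m_R=M$.
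\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rev}]
Scale $J$ so that the sum of all its values is at most $\eps/M$. Its items then earn at most $\eps$ in any outcome. Add an autobidder $Q$ that reads $o$ with weight $1$, and call the result $J'$. The surplus of $Q$ is always positive, so the equilibria of $J'$ are those of $J$ extended by $m_Q=M$. If $\Phi$ is solvable, one of them has revenue at least $\pi(M)=\theta\ge1-\eps$. Otherwise, each has revenue at most $\pi(\tau)+\eps\le\kappa+2\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:amp}]
Since $(1+d)/M<1$, we have $A+1\le\OPT\le A+1+2\eps$.

Suppose that $m_R\le(1-\delta)M$, and set $m_U=m_I=M$. The incumbent wins the contested item at the price $1+d$ and loses $d$ on it. Its subsidy is $\eps(1-\pi(m_R))\ge\eps\delta=d$. The usurper wins only its private item. Both have nonnegative surplus and are at the cap, so this is an equilibrium. Its welfare is at least $A+1\ge(1-2\eps)\OPT$.

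Now take a $\beta$-outcome with $\beta<d\le\eps/10$. If $U$ wins part of the contested item, its price is at most $(1+d)/(1-\beta)\le1+\eps/2$. It thus loses at most $1-1/M+\eps/2$ on that item, while its private item yields $1-1/M+\eps$. So its surplus is at least $\eps/2$. Its payment is at most $A+2\le4/(1-\gamma)$, and~\eqref{eq:U} follows.

The incumbent's subsidy is at most $\eps(1-\theta m_R/M)\le\eps d+(1-m_R/M)$. Its surplus from the contested item is at most
\[
 y\big(1-(1+d)m_U/M\big)=-dy+y(1+d)(1-m_U/M)\le-dy+2(1-m_U/M).
\]
Adding the two bounds gives~\eqref{eq:I}.

Finally, let $A_0=(1-1/M)/(1-\gamma)$. From~\eqref{eq:rho} we get $\rho=(A_0+1)/(A_0+1/M)$. Since $A=A_0+\eps/(1-\gamma)$,
\[
 \Wel\le A+\frac{1+d}{M}+y+2\eps\le\frac{A_0+1}{\rho}+y+\frac{4\eps}{1-\gamma}.
\]
As $\OPT\ge A_0+1\ge1$, this proves~\eqref{eq:W}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wel}]
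Membership in $\ER$ was noted in Section~\ref{sec:prels}. For hardness, attach the amplifier to the relay of $J$. Each item is still valued by at most two autobidders. If $\Phi$ is solvable, some equilibrium of $J$ has $m_R=\tau\le(1-\delta)M$. Lemma~\ref{lem:amp} extends it to an equilibrium of welfare at least $(1-2\eps)\OPT$.

If $\Phi$ is unsolvable, every equilibrium has $m_R=M$ by Proposition~\ref{prop:switch}, and $m_U=M$ by~\eqref{eq:U}. The incumbent's surplus is nonnegative, so~\eqref{eq:I} gives $y\le\eps$. By~\eqref{eq:W}, the welfare is at most $(1/\rho+5\eps/(1-\gamma))\OPT$. Equilibria do exist in this case: extend one of $J$ by $m_U=M$, $m_I=1+d$, and $y=\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nocap}]
Let $\eps\le(1-\gamma)/20$. Build the instance $J'$ from the proof of Theorem~\ref{thm:rev}, using the cap $H=1/\eps$. If $\Phi$ is solvable, it has an equilibrium of revenue at least $1-\eps$. Otherwise, it has equilibria, and all of them have revenue at most $\max\{\gamma,\eps\}+2\eps\le\gamma+3\eps$.

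Compute the totals $V_i$ in $J'$, and note that $\sum_{i\ne Q}V_i\le2\eps$. Put $L_Q=1-\gamma+\eps$, and $L_i=2V_i$ for $i\ne Q$. Whatever the multipliers, even above $H$, the surplus that $i$ derives from the items of $J'$ is less than $L_i$. Put $B_i=HL_i/(H-1)$. Remove the cap, and add two autobidders $e_1,e_2$ and the following items:
\begin{itemize}
 \item for each autobidder $i$ of $J'$, a \emph{cap item} worth $B_i/H$ to $i$, $B_i$ to $e_1$, and $B_i/2$ to $e_2$;
 \item a \emph{pair item} worth $4\eps$ to $e_1$ and $2\eps$ to $e_2$;
 \item a private item of $e_2$ with surplus $\eps$.
\end{itemize}

We claim that every equilibrium has $m_{e_1}=1$ and $m_{e_2}=2$. If $m_{e_2}<2m_{e_1}$, then $e_2$ wins only its private item and has positive surplus, which is not allowed. Next, $e_2$ pays at least twice its value for any other item. It therefore cannot take the whole pair item, on which it would lose at least $2\eps$. Hence $m_{e_2}=2m_{e_1}$. If $m_{e_1}>1$, then all prices faced by $e_1$ exceed its values, so $e_1$ wins nothing and $e_2$ takes the whole pair item. This proves the claim.

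Each autobidder $i$ of $J'$ thus faces the bid $B_i$ on its cap item, and a share $y$ of that item reduces its surplus by $yL_i$. If $m_i>H$, it wins the whole item and has negative surplus, so $m_i\le H$. If $m_i<H$, it wins none of the item, so its surplus within $J'$ is zero. If $m_i=H$, its surplus within $J'$ is nonnegative. Every equilibrium therefore restricts to an equilibrium of $J'$ with cap $H$.

Conversely, take an equilibrium of $J'$ with surpluses $S_i\in[0,L_i)$. Set $m_{e_1}=1$ and $m_{e_2}=2$. Give $i$ the share $S_i/L_i$ of its cap item, which is possible because $S_i>0$ implies $m_i=H$. Give the rest to $e_1$, and split the pair item equally. All surpluses vanish, so this is an equilibrium.

In every equilibrium, the new items earn $\sum_iB_i+4\eps+\gamma\eps/(1-\gamma)$. We have $\sum_{i\ne Q}B_i\le8\eps$ and $1-\gamma\le B_Q\le1-\gamma+3\eps$. Write $\eps'=\eps/(1-\gamma)$. The new items thus earn $1-\gamma+O(\eps')$, and likewise $\OPT=2-\gamma+O(\eps')$. Welfare equals revenue. So the best equilibrium has welfare at least $2-\gamma-\eps$ if $\Phi$ is solvable, and at most $1+O(\eps')$ otherwise.
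\end{proof}

\subsection{Proofs from Section~\ref{sec:learn}}

\begin{proof}[Proof of Lemma~\ref{lem:sat}]
Take an assignment that satisfies all formulas, and set the multipliers as in the statement. Give each subsidy item to its own literal, each conflict item to the true literal, and each clause item to a true literal of the clause. All of these are highest bidders. A false literal pays $e_X$ for its subsidy item and wins nothing else, so its surplus is zero. A true literal breaks even on the conflict item and gains $(1-\kappa)e_X=2M\deg(X)$ on its subsidy item. It pays at most $\tau M\le2M$ for each of at most $\deg(X)$ clause items, so its surplus is nonnegative. The checkers win nothing. This is an equilibrium.

For the converse, call a variable $X$ \emph{conflicted} in a round if both of its literals have multipliers above $\tau$. In any round, the two literals together gain at most $2e_X$ from subsidy items, and at most $\tau\deg(X)\le e_X$ from clause items. The conflict item is priced at least at its value, and in a conflicted round they lose at least $Ke_X\eps/4$ on it. Also, $V_X+V_{\neg X}\le2Ke_X+5e_X\le7Ke_X$. Adding their two RoS constraints shows that the fraction of rounds in which $X$ is conflicted is at most
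\[
 \frac{3e_X+7\beta Ke_X}{Ke_X\eps/4}\le\frac{40}{K\eps}.
\]

Call a checker \emph{exposed} in a round if it receives the whole of some clause item. A checker can win only clause items, and their price is at least $\tau$. So it never gains, and it loses at least $\eps/4$ when exposed. It is therefore exposed in at most a $4\beta\Lambda/\eps$ fraction of the rounds.

Fix a round, and declare $X$ true if the literal $X$ has a multiplier above $\tau$. Suppose that $m_{o_h}>1+\eps$, that $o_h$ is not exposed, and that no variable of $\varphi_h$ is conflicted. In every clause of $\varphi_h$, some literal $\ell$ receives a positive share of the clause item. Hence
\[
 \tau m_\ell\ge(1-\beta)m_{o_h}>(1-\eps/8)(1+\eps)\ge\tau^2 .
\]
So $m_\ell>\tau$, and since its variable is not conflicted, $\ell$ is true. Thus $\varphi_h$ is satisfied, which can happen for at most a $\sat(\Phi)$ fraction of the indices $h$. Each formula has at most $3q$ variables. Averaging over $h$ and over the rounds gives the bound.
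\end{proof}

\paragraph{Choice of parameters} The next two proofs use the same parameters, with $c=1$ in the first. Given $\eps$, set
\[
 s_0=\frac{\eps(1-\gamma)}8,\qquad \delta=\frac{\min\{c,1\}\,s_0}{4},\qquad \zeta=\eps d,\qquad \xi=\eps\zeta .
\]
We reduce from distinguishing $\sat(\Phi)=1$ from $\sat(\Phi)\le\xi/3$. For constant parameters, $q$ is a constant. For parameters given in binary, we take $N=1$. Finally, set
\[
 K=\frac{360q}{\eps\xi},\qquad \Lambda=q+\frac\Gamma\eps,\qquad \beta=\frac{\eps\xi}{12\Lambda},\qquad \mu_0=\delta,\qquad T_0=\frac1\zeta .
\]
None of these depends on $N$. We have $\beta\le\min\{1/K,\eps/8,\zeta\}$ and $\beta<d$. If $\sat(\Phi)\le\xi/3$ and $V_{o_h}\le\Lambda$ for all $h$, measured in the scale of $J_\Phi$, then Lemma~\ref{lem:sat} shows that every $\beta$-sequence satisfies
\begin{equation}\label{eq:F}
 \sum_{t=1}^TF^{(t)}\le\xi T .
\end{equation}
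Also, $\pi(m)\le\kappa+\eps$ for $m\le1+\eps$, and $\pi(m)\le1$ always. So in every round,
\begin{equation}\label{eq:price}
 \frac1N\sum_{h=1}^N\pi\big(m_{o_h}^{(t)}\big)\le\kappa+\eps+F^{(t)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:learn-rev}]
Scale $J_\Phi$ by $\eps/(MN\Gamma)$, so that its items earn at most $\eps$ in every round. Add an autobidder $Q$ that reads each checker with weight $1/N$. In the original scale of $J_\Phi$, each checker has $V_{o_h}=q+\theta\Gamma/\eps\le\Lambda$.

If $\sat(\Phi)=1$, extend the equilibrium of Lemma~\ref{lem:sat} by $m_Q=M$. Its revenue is at least $\theta\ge1-\eps$. If $\sat(\Phi)\le\xi/3$, then \eqref{eq:F} and~\eqref{eq:price} bound the revenue of every $\beta$-sequence by $\kappa+2\eps+\xi\le\kappa+3\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:learn-wel}]
Let $J_0$ be $J_\Phi$ together with $R$, $D$, and their items, and attach the welfare amplifier to $R$. We describe the items of $J_0$ in their original scale, since rescaling affects none of the statements made about them. In that scale, $V_{o_h}\le q+1\le\Lambda$.

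\emph{Safe multipliers.} With a multiplier below $(1-\delta)M$, the relay wins exactly the items through which it reads the checkers. With a larger multiplier, it wins the trap item against $m_D=1$, which it cannot do with the multiplier $1$. Hence $w_R=(1-\delta)M$. In the same way, $w_U=M/(1+d)\ge(1-\delta)M$.

A literal has no pacing dominated interval. Indeed, for any $w'>1$, let the opposite literal use a multiplier in $(1,w')$. The conflict item is then won with $w'$ but not with $1$. The same argument applies to $D$ and the trap item, because the relay's bid on that item can be anything between $\eps$ and $\eps/(1-\delta)$.

\emph{Completeness.} Suppose that $\sat(\Phi)=1$, and take the equilibrium of Lemma~\ref{lem:sat}. The relay gains $1-\theta=d$ from reading the checkers. Set $m_R=(1-\delta)M$ and $m_D=1$, so that both bid $\eps$ on the trap item. On the whole item, the relay would lose
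\[
 \eps\Big(1-\frac1{(1-\delta)M}\Big)\ge\eps\Big(1-\frac{1-10\eps}{1-\eps}\Big)\ge9\eps^2>d .
\]
So a share smaller than $1$ brings its surplus to zero. The rival takes the rest, at a price equal to its value. This is an equilibrium of $J_0$, and Lemma~\ref{lem:amp} extends it to one of welfare at least $(1-2\eps)\OPT$.

Repeat this equilibrium in every round. Autobidders at the cap satisfy (a) and (b) of Definition~\ref{def:resp} trivially. The remaining ones are the false literals, $D$, and $R$. Each of them uses the multiplier $w_i$, so (a) holds. Each has zero surplus and a positive payment, so the hypothesis of (b) is never met.

\emph{Soundness.} Suppose that $\sat(\Phi)\le\xi/3$, and take any $\beta$-sequence. In each round, the relay obtains value at least $1$ from reading the checkers. It pays at most $\eps/((1-\delta)(1-\beta))\le2\eps$ for the trap item. By~\eqref{eq:price}, its payment in round $t$ is at most
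\[
 \kappa+3\eps+F^{(t)}\le1-7\eps+F^{(t)} .
\]
Let $t_1=\lceil\zeta T\rceil$. For $t\ge t_1$, inequality~\eqref{eq:F} bounds the relay's cumulative payment by
\[
 (1-7\eps)t+\eps\zeta T\le(1-6\eps)t .
\]
So from round $t_1$ on, its cumulative value is at least $1+s_0$ times its cumulative payment. By~\eqref{eq:U}, the same is true of $U$.

Assume first that the sequence is $(\alpha,\mu,c)$-responsive and that $T\ge T_0$. Then $t_1\le2\zeta T$, so $T-t_1>T/2\ge\alpha T$. For $i\in\{R,U\}$,
\[
 (1+cs_0)\safe_i\ge(1+4\delta)(1-\delta)^2M\ge M .
\]
Condition (b) with $s=s_0$ and $t_2=T$ therefore forces $m_R^{(t)}=m_U^{(t)}=M$ for all $t>t_1$. In particular, the time averages of $1-m_R/M$ and $1-m_U/M$ are at most $2\zeta$.

Assume instead that the sequence is a single $\beta/2$-approximate equilibrium, so that $T=t_1=1$. Both $R$ and $U$ have positive value, at least $1+s_0$ times their payment. Since $\beta<s_0$, both are at the cap, and the two averages are zero.

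In either case, average~\eqref{eq:I} over the rounds and apply the incumbent's RoS constraint, noting that $V_I=1+\eps\le2$. Writing $\bar y$ for its average share of the contested item, we obtain
\[
 -2\zeta\le-\beta V_I\le d(\eps-\bar y)+6\zeta .
\]
Since $\zeta=\eps d$, this gives $\bar y\le9\eps$. By~\eqref{eq:W}, the welfare is at most $(1/\rho+13\eps/(1-\gamma))\OPT$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alg}]
With the multiplier $1$, an autobidder never pays more for an item than its value. Every $0$-sequence has $\Rev\le\Wel\le\OPT$. The first claim now follows from Proposition~\ref{prop:upper}(2).

For the second, let each autobidder $i$ use $M$ when its cumulative surplus is nonnegative, and $\max\{1,\safe_i\}$ otherwise. Allocate each item to a highest bidder. The number $w_i$ is easy to compute. Among the items that $i$ values, discard those on which its value exceeds $M$ times every other value. Then $w_i$ is the least ratio $\max_{i'\ne i}v_{i'j}/v_{ij}$ over the remaining items, truncated to $[1,M]$, or $M$ if none remains.

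Conditions (a) and (b) hold by construction. Since $\mu>0$, an item won with $\max\{1,\safe_i\}$ could also be won with $1$, so the surplus in such a round is nonnegative. In any other round, $i$ starts with a nonnegative cumulative surplus and loses at most $MV_i$. Its cumulative surplus is therefore always at least $-MV_i$, and we obtain a $\beta$-sequence.

Finally, $\sum_iV_i\le n\OPT$, so $\Rev\le\Wel+(nM/T)\OPT\le\Wel+\eps\OPT$. Averaging Proposition~\ref{prop:upper}(1) over the rounds and using $\lambda\le1$ gives $\OPT\le\rho\Wel+\eps\OPT$.
\end{proof}

\end{document}
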